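\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\title[Lattice points and outer parallel bodies]{The optimal radius in Bokowski's lattice point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11H06, 52A20, 52A39, 52C07}
\keywords{Lattice points in convex bodies, Outer parallel bodies, Wills functional, Bokowski's conjecture}

\begin{document}

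\begin{abstract}
We study the smallest radius $r_n$ for which the number of lattice points in any convex body in $\R^n$ is at most the volume of its outer parallel body at distance $r_n$. Bokowski showed for $n\leq 5$ that $r_n$ equals the radius $\rho_n$ of the ball of volume one. We prove that this remains true for all $n\leq 10^8$, that it is false for all $n\geq 10^{12}$, and that $r_n\leq(1+10^{-11})\rho_n$ in every dimension. We also determine the limit of $r_n/\rho_n$. The main tool is a sharp comparison between the lattice point enumerator and the Wills functional of a dilate, which also gives the asymptotically optimal dilation factor in Wills' conjecture.
\end{abstract}

\maketitle

\section{Introduction and Results}

We write $\K^n$ for the family of non-empty compact convex subsets of $\R^n$, and $\LE(K)=|K\cap\Z^n|$ for the lattice point enumerator of $K\in\K^n$. Let $B_n$ be the Euclidean unit ball and $\kappa_n$ its volume, so that the ball of volume one has radius $\rho_n=\kappa_n^{-1/n}$. The intrinsic volumes $\V_i(K)$ are defined by Steiner's formula
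\begin{equation}\label{eq:steiner}
\vol(K+rB_n)=\sum_{i=0}^n\kappa_{n-i}\,r^{n-i}\,\V_i(K),\qquad r\geq0,
\end{equation}
and their sum $\W(K)=\V_0(K)+\dots+\V_n(K)$ is the Wills functional.

Bounding $\LE(K)$ by functionals that are invariant under rigid motions is a classical problem, for which we refer to the survey \cite{gw}. Wills \cite{wills} conjectured that
\begin{equation}\label{eq:wills}
\LE(K)\leq\W(K).
\end{equation}
Overhagen \cite{overhagen} confirmed this for $n=3$. Hadwiger \cite{hadwiger79} disproved it for $n\geq441$ by means of a simplex, and Betke and Henk \cite{bh} disproved it for $n\geq207$ by means of cross-polytopes. The following weaker statement goes back to Bokowski \cite{bokowski}.

\begin{conjecture}[Bokowski]\label{conj:bokowski}
For every $K\in\K^n$ one has
\begin{equation}\label{eq:bokowski}
\LE(K)\leq\vol(K+\rho_nB_n).
\end{equation}
\end{conjecture}

Equality holds for a single lattice point, and asymptotically for large bodies. Bokowski proved \eqref{eq:bokowski} for $n\leq5$ (see also \cite{hw}). On the other hand, \eqref{eq:bokowski} is known to fail in extremely high dimensions, see \cite{bh,gw}. The bound we know of is $n\geq3.7\cdot10^{159}$, and nothing below depends on this figure.

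This leaves two questions: in which dimensions does \eqref{eq:bokowski} hold, and which radius is needed when it does not? Both concern the number
\[
r_n=\min\{r>0:\LE(K)\leq\vol(K+rB_n)\text{ for all }K\in\K^n\}.
\]
Clearly $r_n\geq\rho_n$. Placing a unit cube around each lattice point gives $r_n\leq\sqrt n/2$, which is about $2.07\rho_n$ for large $n$. We are not aware of a better upper bound for general $n$ in the literature. Our first result shows that Bokowski's radius is correct up to a very small factor.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[i)] If $n\leq10^8$, then $r_n=\rho_n$, i.e., Conjecture \ref{conj:bokowski} is true.
\item[ii)] If $n\geq10^{12}$, then $r_n>\rho_n$, and \eqref{eq:bokowski} fails for an origin-symmetric body.
\item[iii)] For every $n$ and every $K\in\K^n$ we have
\[
\LE(K)\leq\vol\big(K+(1+10^{-11})\rho_nB_n\big).
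\]
\end{enumerate}
\end{theorem}

We do not decide \eqref{eq:bokowski} for $10^8<n<10^{12}$. The asymptotic behaviour of $r_n$, however, can be determined completely. For $s,t>0$ we set
\begin{equation}\label{eq:gamma}
h_t(s)=t\int_s^\infty e^{-y^2/(4\pi t^2)}\,\frac{\mathrm dy}{y^2},
\qquad
\gamma(t)=\sup_{s>0}\frac{\coth(s/2)}{1+2h_t(s)}.
\end{equation}

\begin{theorem}\label{thm:limit}
We have $\lim_{n\to\infty}r_n/\rho_n=\beta$, where $\beta>0$ is given by
\begin{equation}\label{eq:beta}
\beta^2=\sup_{t>0}\frac{2e\log\big(t\gamma(t)\big)}{t^2}.
\end{equation}
This constant satisfies $1+10^{-12}<\beta\leq1+10^{-11}$.
\end{theorem}

In particular, the factor in Theorem \ref{thm:main} iii) cannot be replaced by $1+10^{-12}$. Both theorems rest on the following substitute for \eqref{eq:wills}.

\begin{theorem}\label{thm:wills}
Let $K\in\K^n$ and $t>0$. Then
\begin{equation}\label{eq:key}
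\LE(K)\leq\gamma(t)^n\,\W(tK).
\end{equation}
For no $t$ can $\gamma(t)$ be replaced by a smaller constant independent of $n$.
\end{theorem}

Since $\gamma(t)$ tends to $1$ very quickly as $t\to\infty$, we can also determine how much $K$ has to be dilated for Wills' inequality to become true.

\begin{corollary}\label{cor:dilation}
Let $\tau_n$ be the smallest number such that $\LE(K)\leq\W(\tau_nK)$ for all $K\in\K^n$. Then, as $n\to\infty$,
\[
\tau_n=(1+o(1))\sqrt{\frac{\log n}{4\pi}}.
\]
\end{corollary}

We prove \eqref{eq:key} by compressing $K$, slice by slice, to a log-concave function of one variable. This is the tensorization scheme that Maurey \cite{maurey} used for his convex property $(\tau)$, applied here to Hadwiger's integral formula for $\W$ \cite{hadwiger75}. It leads to a one-dimensional problem that we solve exactly. As in \cite{bh}, the examples showing sharpness are cross-polytopes.

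Section \ref{sec:pre} collects the background material. In Section \ref{sec:wills} we prove \eqref{eq:key} and estimate $\gamma$. Section \ref{sec:cross} treats cross-polytopes. It completes the proof of Theorem \ref{thm:wills} and contains the proofs of Theorem \ref{thm:main} ii) and Corollary \ref{cor:dilation}. In Section \ref{sec:parallel} we pass from the Wills functional to parallel bodies and finish the proofs of Theorems \ref{thm:main} and \ref{thm:limit}.

\section{Preliminaries}\label{sec:pre}

We use the following standard facts from \cite{schneider}. The functional $\V_i$ is non-negative, monotone, homogeneous of degree $i$ and independent of the ambient dimension. We have $\V_0=1$, and $\V_1$ of a segment is its length. By the Brunn--Minkowski inequality, $u\mapsto\vol(K+uB_n)^{1/n}$ is concave on $[0,\infty)$. We also need Pr\'ekopa's theorem \cite{prekopa}: integrating a log-concave function over some of its variables gives a log-concave function of the remaining ones.

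Let $R\geq 0$ be a random variable with $\mathbb P(R>u)=e^{-\pi u^2}$ for $u\geq0$. Then $\pi R^2$ is standard exponential, and
\[
\E R^j=\pi^{-j/2}\,\Gamma(1+j/2)=1/\kappa_j.
\]
Hence $\rho_j$ is the $L_j$-norm of $R$, and it increases with $j$. From \eqref{eq:steiner} and Fubini's theorem we obtain Hadwiger's formula \cite{hadwiger75}
\begin{equation}\label{eq:hadwiger}
\W(tK)=t^n\,\E\,\vol\big(K+(R/t)B_n\big)=t^n\int_{\R^n}e^{-\pi t^2\dist(x,K)^2}\dd x .
\end{equation}

Put $\mu_n=\sqrt{2\pi/n}\,\rho_n$. Stirling's formula gives
\[
\log\mu_n=-\frac12+\frac{\log(\pi n)}{2n}+\frac{J(n/2)}{n},
\]
where the remainder $J$ is decreasing and $0<J(m)<1/(12m)$. So $\mu_n$ decreases to $e^{-1/2}$, and
\begin{equation}\label{eq:mu}
\mu_6<0.779,\qquad\mu_{300}<0.614,\qquad\mu_{10^8}<0.6066 .
\end{equation}
For $1\leq j\leq n$, the monotonicity of $\rho_j$ and $\mu_j$ yields
\begin{equation}\label{eq:coeff}
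1\leq\kappa_j\rho_n^j=(\rho_n/\rho_j)^j\leq(n/j)^{j/2}\leq e^{(n-j)/2}.
\end{equation}
Comparing coefficients in \eqref{eq:steiner}, we conclude that
\begin{equation}\label{eq:sandwich}
\W(K)\leq\vol(K+\rho_nB_n)\leq\W(\sqrt e\,K).
\end{equation}

Finally, given $t>0$, we abbreviate $c=2\pi t^2$ and let
\[
T(s)=\frac tc\int_s^\infty e^{-y^2/(2c)}\dd y .
\]
This is the tail of a centered normal distribution, so $T(-s)=1-T(s)$. Integration by parts, and the estimate $y^{-2}\leq y/s^3$ for $y\geq s$, give
\begin{equation}\label{eq:h}
h_t(s)=\frac ts\,e^{-s^2/(2c)}-T(s)
\qquad\text{and}\qquad
h_t(s)\leq\frac{2\pi t^3}{s^3}\,e^{-s^2/(4\pi t^2)}.
\end{equation}
In particular, $1+2h_t(s)=2t/s+O(s)$ as $s\to0$. The quotient in \eqref{eq:gamma} therefore tends to $1/t$ as $s\to0$ and to $1$ as $s\to\infty$. Thus $1\leq\gamma(t)<\infty$.

\section{Lattice points and the Wills functional}\label{sec:wills}

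We begin with the one-dimensional inequality.

\begin{lemma}\label{lem:dim1}
Let $t>0$, and let $f\colon\R\to[0,\infty)$ be a bounded log-concave function with bounded support. Define $f^*(x)=\sup_{y\in\R}f(y)e^{-\pi t^2(x-y)^2}$. Then
\[
\sum_{k\in\Z}f(k)\leq t\,\gamma(t)\int_\R f^*(x)\dd x .
\]
\end{lemma}

\begin{proof}
Write $p_k=f(k)$. We may assume that the integers $k$ with $p_k>0$ form a non-empty interval $\{a,\dots,b\}$. We may also assume that $f$ vanishes outside $[a,b]$ and that $\log f$ is affine between consecutive integers of $[a,b]$, because this modification keeps the $p_k$ and does not increase $f$. For $a-1\leq k\leq b$ put
\[
s_k=\log(p_k/p_{k+1}),\qquad\Delta_k=|p_k-p_{k+1}|.
\]
The $s_k$ are non-decreasing, with $s_{a-1}=-\infty$ and $s_b=+\infty$. Multiplying $f(y)$ by $e^{-\varepsilon y}$ and letting $\varepsilon\to0$ at the end, we can suppose that no $s_k$ is zero. With the convention $\coth\infty=1$,
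\begin{equation}\label{eq:sum}
\sum_{k\in\Z}p_k=\frac12\sum_{k=a-1}^b(p_k+p_{k+1})=\frac12\sum_{k=a-1}^b\Delta_k\coth(|s_k|/2).
\end{equation}

The real line is covered, without overlapping interiors, by the intervals
\begin{align*}
I_k&=\big[k+s_{k-1}/c,\ k+s_k/c\big],&&a\leq k\leq b,\\
J_k&=\big[k+s_k/c,\ k+1+s_k/c\big],&&a\leq k<b.
\end{align*}
In the definition of $f^*(x)$ we take $y=k$ for $x\in I_k$, and $y=x-s_k/c$ for $x\in J_k$. This gives
\[
t\int_{I_k}f^*\geq p_k\big(T(s_{k-1})-T(s_k)\big),
\qquad
t\int_{J_k}f^*\geq\frac{t\,\Delta_k}{|s_k|}\,e^{-s_k^2/(2c)} .
\]
The difference $p_k-p_{k+1}$ has the sign of $s_k$, so summation by parts yields
\begin{align*}
\sum_{k=a}^bp_k\big(T(s_{k-1})-T(s_k)\big)
&=\sum_{k=a-1}^b(p_{k+1}-p_k)\Big(T(s_k)-\frac12\Big)\\
&=\sum_{k=a-1}^b\Delta_k\Big(\frac12-T(|s_k|)\Big).
\end{align*}
Adding the contributions of the $J_k$ and using \eqref{eq:h}, with $h_t(\infty)=0$, we arrive at
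\[
t\int_\R f^*\geq\frac12\sum_{k=a-1}^b\Delta_k\big(1+2h_t(|s_k|)\big).
\]
A term-by-term comparison with \eqref{eq:sum} proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key}]
By \eqref{eq:hadwiger}, we have to show that
\[
\LE(K)\leq\big(t\gamma(t)\big)^n\int_{\R^n}e^{-\pi t^2\dist(x,K)^2}\dd x .
\]
For $n=1$ this is Lemma \ref{lem:dim1} for the indicator function of $K$. For $n>1$, let $K_y=\{x\in\R^{n-1}:(x,y)\in K\}$ and
\[
f(y)=\int_{\R^{n-1}}e^{-\pi t^2\dist(x,K_y)^2}\dd x,
\]
where the distance to the empty set is $+\infty$. The map $(x,y)\mapsto\dist(x,K_y)$ is convex, so $f$ is log-concave by Pr\'ekopa's theorem. It is also bounded and has bounded support. Induction on $n$ and Lemma \ref{lem:dim1} give
\[
\LE(K)=\sum_{k\in\Z}\LE(K_k)\leq\big(t\gamma(t)\big)^{n-1}\sum_{k\in\Z}f(k)\leq\big(t\gamma(t)\big)^n\int_\R f^*(z)\dd z .
\]
For all $x,y,z$ we have $\dist((x,z),K)^2\leq\dist(x,K_y)^2+(z-y)^2$. Hence
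\[
f^*(z)\leq\int_{\R^{n-1}}e^{-\pi t^2\dist((x,z),K)^2}\dd x,
\]
and it remains to integrate over $z$.
\end{proof}

To apply \eqref{eq:key} we need explicit bounds on $\gamma$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[i)] For $t_0=\sqrt{3/\pi}$ we have $\gamma(t_0)\leq1/t_0$.
\item[ii)] If $t\geq1$ and $y>0$ satisfy
\begin{equation}\label{eq:criterion}
y+2\log(1-e^{-y})-2\log y+\log t\geq\frac{y^2}{4\pi t^2},
\end{equation}
then $\gamma(t)\leq\coth(y/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
w(s)=\Big(\frac{s/2}{\sinh(s/2)}\Big)^2=\prod_{k\geq1}\Big(1+\frac{s^2}{4\pi^2k^2}\Big)^{-2}.
\]
The derivative of $\coth(s/2)$ is $-2w(s)/s^2$. The product shows that $w(s)\geq e^{-s^2/12}$ and that $-\log w(s)$ is a concave function of $s^2$.

For i), consider $F(s)=(1+2h_{t_0}(s))/t_0-\coth(s/2)$. Both terms are $2/s+O(s)$ near zero, so $F(0+)=0$. Since $4\pi t_0^2=12$, we have $F'(s)=2s^{-2}(w(s)-e^{-s^2/12})\geq0$. Hence $F\geq0$, which is the claim.

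For ii), the function $\log t-s^2/(4\pi t^2)-\log w(s)$ is concave in $s^2$. It is non-negative at $s=0$ because $t\geq1$, and at $s=y$ by \eqref{eq:criterion}. Thus $w(s)\leq te^{-s^2/(4\pi t^2)}$ on $(0,y]$. For $s\leq y$ it follows that
\[
\coth(s/2)-\coth(y/2)=2\int_s^y\frac{w(u)}{u^2}\dd u\leq2h_t(s),
\]
and so $\coth(s/2)\leq\coth(y/2)(1+2h_t(s))$. For $s\geq y$ the last inequality is trivial.
\end{proof}

We will use the following three instances of Lemma \ref{lem:gamma} ii).
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
t&y&\text{left side of \eqref{eq:criterion}}&\text{right side of \eqref{eq:criterion}}&\gamma(t)-1\\ \hline
1.2&10&>5.57&<5.53&<9.1\cdot10^{-5}\\
1.6&24&>18.11&<17.91&<7.6\cdot10^{-11}\\
1.648&26.2&>20.16&<20.12&<8.4\cdot10^{-12}
\end{array}
\end{equation}

\section{Cross-polytopes}\label{sec:cross}

Let $|\cdot|_1$ be the $\ell_1$-norm and $C_n=\{x\in\R^n:|x|_1\leq1\}$.

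\begin{lemma}\label{lem:cross}
Let $s,t>0$.
\begin{enumerate}
\item[i)] For every $m\geq0$ we have $\W(tmC_n)\leq e^{sm}\big(1+2h_t(s)\big)^n$.
\item[ii)] There is an integer $m\geq0$ such that
\[
\LE(mC_n)\geq\frac{1}{2+4n/\sinh s}\Big(\frac{\coth(s/2)}{1+2h_t(s)}\Big)^n\,\W(tmC_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\R$ let $q(u)=\min_{v\in\R}\big(s|v|+\frac c2(u-v)^2\big)$. This equals $cu^2/2$ for $|u|\leq s/c$, and $s|u|-s^2/(2c)$ otherwise. By \eqref{eq:h},
\[
t\int_\R e^{-q(u)}\dd u=1-2T(s)+\frac{2t}{s}e^{-s^2/(2c)}=1+2h_t(s).
\]
Every $y\in mC_n$ satisfies $s|y|_1\leq sm$. Therefore
\[
\pi t^2\dist(x,mC_n)^2\geq q(x_1)+\dots+q(x_n)-sm,
\]
and i) follows from \eqref{eq:hadwiger}.

For ii), note that $\sum_{z\in\Z^n}e^{-s|z|_1}=\coth(s/2)^n$. Under the probability measure on $\Z^n$ proportional to $e^{-s|z|_1}$, the mean of $|z|_1$ is $n/\sinh s$. By Markov's inequality, the points with $|z|_1\leq2n/\sinh s$ carry at least half of the mass. So for one of the at most $1+2n/\sinh s$ integers $m$ in this range,
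\[
e^{-sm}\,\LE(mC_n)\geq\sum_{z\in\Z^n,\ |z|_1=m}e^{-s|z|_1}\geq\frac{\coth(s/2)^n}{2+4n/\sinh s}.
\]
Together with i), this gives ii).
\end{proof}

Taking $n$-th roots in Lemma \ref{lem:cross} ii) and letting $n\to\infty$, we see that a constant which can replace $\gamma(t)$ in \eqref{eq:key} is at least $\coth(s/2)/(1+2h_t(s))$ for every $s>0$. This completes the proof of Theorem \ref{thm:wills}.

\begin{proof}[Proof of Theorem \ref{thm:main} ii)]
For $t=\sqrt e$ and $s=27.5$, the estimate in \eqref{eq:h} gives
\begin{equation}\label{eq:h275}
h_{\sqrt e}(27.5)<1.355\cdot10^{-3}\cdot e^{-22.139}<3.3\cdot10^{-13}.
\end{equation}
Let $d=10^{12}\leq n$, and regard $C_d$ as a subset of $\R^n$. Its Wills functional can be computed in $\R^d$. By \eqref{eq:sandwich} and Lemma \ref{lem:cross} i),
\[
\vol(C_d+\rho_nB_n)\leq\W(\sqrt e\,C_d)\leq e^{27.5+0.66}<2\cdot10^{12}<\LE(C_d),
\]
since $\log(2\cdot10^{12})>28.32$. The inequality is strict, so $C_d+\varepsilon B_n$ is a full-dimensional origin-symmetric counterexample for small $\varepsilon>0$.
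\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dilation}]
Let $n\geq2$ and $t_n=\sqrt{\log n/(4\pi)}$. With $s=\log n$, we get from \eqref{eq:h} that
\[
2nh_{t_n}(s)\leq(4\pi)^{-1/2}(\log n)^{-3/2}<\log2 .
\]
Lemma \ref{lem:cross} i) then shows that $\W(t_nC_n)<2n<\LE(C_n)$. Hence $\tau_n\geq t_n$.

Conversely, fix $\delta>0$, and put $t=(1+\delta)t_n$ and $y=(1+\delta)\log n$. The right side of \eqref{eq:criterion} equals $\log n$, so Lemma \ref{lem:gamma} ii) applies for large $n$. It gives
\[
\gamma(t)^n\leq\coth(y/2)^n=1+O(n^{-\delta})\leq1+\delta/2 .
\]
Since $\W\geq1$, we only need to consider bodies with $\LE(K)\geq2$. These satisfy $\V_1(K)\geq1$, and thus $\W(tK)\geq2$. By the homogeneity of the $\V_i$ and \eqref{eq:key},
\[
\W\big((1+\delta)tK\big)\geq1+(1+\delta)\big(\W(tK)-1\big)\geq(1+\delta/2)\W(tK)\geq\LE(K).
\]
Therefore $\tau_n\leq(1+\delta)^2t_n$ for large $n$.
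\end{proof}

\section{Outer parallel bodies}\label{sec:parallel}

The Brunn--Minkowski inequality lets us compare $\W(tK)$ with the volume of a parallel body in such a way that $K$ enters through only one parameter. For $y\geq0$ let
\[
N_n(y)=\big(\E\,(y+R/\rho_n)^n\big)^{1/n}.
\]
We have $N_n(0)=1$, and $N_n$ is $1$-Lipschitz by the triangle inequality in $L_n$.

\begin{lemma}\label{lem:reduction}
For $K\in\K^n$ and $\theta>0$ there is a number $x\geq0$ such that
\begin{equation}\label{eq:reduction}
\LE(K)\leq\Big(\frac{\gamma(t)N_n(tx)}{x+\theta}\Big)^n\,\vol(K+\theta\rho_nB_n)\qquad\text{for all }t>0.
\end{equation}
If $\theta=1$ and $\LE(K)\geq2$, one can take $x\geq1/(2n)$.
\end{lemma}

\begin{proof}
Let $v(u)=\vol(K+uB_n)$ and $r=\theta\rho_n$. The function $v^{1/n}$ is concave and non-negative, and it has positive derivative at $r$. So it lies below its tangent at $r$, and this tangent vanishes at a point $-x\rho_n\leq0$. In other words,
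\[
v(u)\leq v(r)\Big(\frac{x+u/\rho_n}{x+\theta}\Big)^n\quad\text{for }u\geq0,
\qquad\text{where}\qquad
\frac{\theta}{x+\theta}=\frac{rv'(r)}{nv(r)} .
\]
By \eqref{eq:hadwiger} we obtain
\[
\W(tK)=t^n\,\E\,v(R/t)\leq v(r)\Big(\frac{N_n(tx)}{x+\theta}\Big)^n,
\]
and \eqref{eq:reduction} follows from \eqref{eq:key}.

Now let $\theta=1$ and $\LE(K)\geq2$. Then $v(r)\geq\W(K)\geq1+\V_1(K)\geq2$ by \eqref{eq:sandwich}. The term of degree $n$ in \eqref{eq:steiner} is $\kappa_nr^n=1$, and all other terms have degree at most $n-1$. Hence
\[
rv'(r)\leq(n-1)v(r)+1\leq\big(n-\tfrac12\big)v(r).
\]
This means $1/(x+1)\leq1-1/(2n)$, and so $x\geq1/(2n)$.
\end{proof}

\begin{lemma}\label{lem:N}
For $y\geq0$ and $b>0$ we have
\begin{equation}\label{eq:N}
N_n(y)\leq\sqrt{1+y/b}\;e^{\mu_n^2by/2}.
\end{equation}
In particular, $N_n(y)\leq e^{\mu_ny}$.
\end{lemma}

\begin{proof}
Let $Y=R/\rho_n$. By the Cauchy--Schwarz inequality, $(y+Y)^2\leq(1+y/b)(by+Y^2)$. For the standard exponential variable $Z=\pi R^2$ and any $a\geq0$,
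\[
\E(a+Z)^{n/2}=e^a\int_a^\infty z^{n/2}e^{-z}\dd z\leq e^a\,\E Z^{n/2}.
\]
We apply this with $a=\pi\rho_n^2by=n\mu_n^2by/2$. As $\E Y^n=1$, it gives $\E(by+Y^2)^{n/2}\leq e^a$, and \eqref{eq:N} follows. The second assertion is obtained with $b=1/\mu_n$.
\end{proof}

It remains to choose $t$ in \eqref{eq:reduction} as a function of $x$.

\begin{lemma}\label{lem:choice}
\begin{enumerate}
\item[i)] Suppose that $n\geq6$ and $x\geq1/600$, or that $n\geq300$ and $x\geq5\cdot10^{-9}$. Then $\gamma(t)N_n(tx)\leq x+1$ for some $t>0$.
\item[ii)] If $n\geq10^8$ and $x\geq0$, then $\gamma(t)N_n(tx)\leq x+1+10^{-11}$ for some $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout we use Lemma \ref{lem:N} and the values in \eqref{eq:mu} and \eqref{eq:table}.

First let $n\geq6$ and $x\geq0.135$. We take $t=t_0=0.97720\ldots$, so that by Lemma \ref{lem:gamma} i) it is enough to show $N_n(t_0x)\leq t_0(x+1)$. Since $N_n$ is $1$-Lipschitz, we only have to check this at $x=0.135$. There,
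\[
\log N_n(t_0x)\leq0.779\cdot0.135\,t_0<0.1028<0.1035<\log(1.135\,t_0).
\]

For the other ranges in i) we verify
\begin{equation}\label{eq:check}
\gamma(t)-1+t\mu_nx\leq\log(1+x),
\end{equation}
which implies $\gamma(t)N_n(tx)\leq x+1$. The right side of \eqref{eq:check} is concave, so it suffices to test the endpoints of each range.

Let $n\geq6$ and $1/600\leq x\leq0.135$, and take $t=1.2$. The left side of \eqref{eq:check} is at most $9.1\cdot10^{-5}+0.9348x$. At the two endpoints this is smaller than $0.00165$ and $0.1263$, respectively, whereas $\log(1+x)$ exceeds $0.00166$ and $0.1266$.

Let $n\geq300$ and $5\cdot10^{-9}\leq x\leq1/600$, and take $t=1.6$. The left side of \eqref{eq:check} is at most $7.6\cdot10^{-11}+0.9824x$. At the two endpoints this is at most $4.988\cdot10^{-9}$ and $0.00164$, whereas $\log(1+x)$ exceeds $4.999\cdot10^{-9}$ and $0.00166$. This proves i).

For ii), we may assume by i) that $x\leq5\cdot10^{-9}$. We take $t=1.648$. Then $N_n(tx)\leq e^{0.9997x}\leq1+x$, and therefore
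\[
\gamma(t)N_n(tx)\leq(1+8.4\cdot10^{-12})(1+x)\leq x+1+10^{-11}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i) and iii)]
For $n\leq5$, statement i) is Bokowski's theorem \cite{bokowski}. Let $6\leq n\leq10^8$. Since $\vol(K+\rho_nB_n)\geq1$, we may assume that $\LE(K)\geq2$. Lemma \ref{lem:reduction} with $\theta=1$ then provides a number $x\geq1/(2n)$. Thus $x\geq1/600$ if $n\leq300$, and $x\geq5\cdot10^{-9}$ in any case. By Lemma \ref{lem:choice} i), the first factor on the right of \eqref{eq:reduction} is at most $1$ for a suitable $t$. This proves i).

For $n\leq10^8$, statement iii) follows from i). For larger $n$ we combine Lemma \ref{lem:reduction}, for $\theta=1+10^{-11}$, with Lemma \ref{lem:choice} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We start with the lower bound. Restricting the integral in \eqref{eq:hadwiger} to $K+r_nB_n$ shows that, for all $K\in\K^n$ and $t>0$,
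\[
\LE(K)\leq\vol(K+r_nB_n)\leq e^{\pi t^2r_n^2}\,t^{-n}\,\W(tK).
\]
We insert the cross-polytope from Lemma \ref{lem:cross} ii) and find, for fixed $s,t>0$,
\[
\pi t^2r_n^2\geq n\log\frac{t\coth(s/2)}{1+2h_t(s)}-O(\log n).
\]
Now $\pi\rho_n^2/n=\mu_n^2/2$ tends to $1/(2e)$. Letting $n\to\infty$ and then taking the supremum over $s$ and $t$, we obtain
\[
\liminf_{n\to\infty}r_n/\rho_n\geq\beta .
\]
In view of Theorem \ref{thm:main} iii), this also gives $\beta\leq1+10^{-11}$. Moreover, $\coth(27.5/2)>1+2.27\cdot10^{-12}$, so \eqref{eq:h275} implies $\gamma(\sqrt e)>1+1.6\cdot10^{-12}$. Choosing $t=\sqrt e$ in \eqref{eq:beta} yields
\[
\beta^2\geq1+2\log\gamma(\sqrt e)>1+3\cdot10^{-12},
\]
and hence $\beta>1+10^{-12}$.

For the upper bound, let $n\geq6$ and
\[
\theta_n=\beta+(\sqrt e\,\mu_n-1)(\beta+1).
\]
Then $\theta_n\geq1$ and $\theta_n\to\beta$. By Lemma \ref{lem:reduction}, we have $r_n\leq\theta_n\rho_n$ as soon as every $x\geq0$ admits a $t>0$ with $\gamma(t)N_n(tx)\leq x+\theta_n$. For $x\geq1$ this follows from Lemma \ref{lem:choice} i), so let $x\leq1$. By \eqref{eq:beta} and $\mu_n^2\geq1/e$ we have $\gamma(t)\leq t^{-1}e^{\mu_n^2\beta^2t^2/2}$. Together with \eqref{eq:N} for $b=\beta t$, this gives
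\[
\gamma(t)N_n(tx)\leq\frac1t\sqrt{\frac{\beta+x}{\beta}}\,\exp\Big(\frac{\mu_n^2\beta(\beta+x)t^2}{2}\Big).
\]
For $t^{-2}=\mu_n^2\beta(\beta+x)$ the right side equals $\sqrt e\,\mu_n(\beta+x)$, which is at most $x+\theta_n$. Hence $\limsup_{n\to\infty}r_n/\rho_n\leq\beta$.
\end{proof}

\end{document}
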